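\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\sol}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{Computing Ramsey Numbers is Complete for the\\ Second Level of the Polynomial Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey number $R(G,H)$ is the least $n$ such that every red/blue coloring of the edges of $K_n$ contains a red $G$ or a blue $H$. Given $G$, $H$ and $n$ in unary, deciding whether $R(G,H)\le n$ is a problem in $\Pi_2^p$. Burr proved in 1984 that determining Ramsey numbers is NP-hard, but $\Pi_2^p$-hardness was known only when $K_n$ is replaced by an arbitrary input graph. We prove that the problem for $K_n$ is $\Pi_2^p$-complete. It remains so in the diagonal case $G=H$, and also when $H$ is the fixed star with three edges. For a fixed $H$ with fewer edges it lies in NP. As a by-product, deciding whether the Tur\'an number of a given graph reaches a given value is $\Sigma_2^p$-complete. The proofs build on the solution-embedding reductions of Gr\"une and Wulf. Since $K_n$ has no structure into which an instance could be embedded, we force the coloring to create one, in the form of a list of cycle lengths.
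\end{abstract}

\section{Introduction}

Ramsey numbers are a standard example of quantities that are easy to define and difficult to determine. For graphs $F,G,H$, we write $F\to(G,H)$ if every red/blue coloring of the edges of $F$ contains a red copy of $G$ or a blue copy of $H$. The \emph{Ramsey number} $R(G,H)$ is the least $n$ with $K_n\to(G,H)$, and $R(G):=R(G,G)$. A large literature determines these numbers for particular graphs, often by computer search \cite{Rad}. This paper asks how hard the general task is.

The task is a game with two moves. First Alice colors the edges of $K_n$, and then Bob looks for a red $G$ or a blue $H$. As an example, let $H$ be the \emph{claw} $K_{1,3}$. Alice has to keep all blue degrees at most two, so she does little more than split $n$ into cycle lengths. Bob then has to place $G$ on the remaining edges. We show that even this game can simulate every two-move game with an efficiently checkable outcome.

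\paragraph{The natural complexity class for Ramsey numbers}
The inequality $R(G,H)\le n$ says that for all colorings there exists an embedding. If the input contains $K_n$, or equivalently $n$ in unary, this places the problem in the class $\Pi_2^p$ of the polynomial hierarchy \cite{Sto}. Whether it is complete for this class matters for computer search. The usual SAT encoding of $R(G,H)>n$ has a clause for each copy of $G$ or $H$ in $K_n$, so its size is exponential when $G$ and $H$ are part of the input. NP-hardness does not exclude a better encoding. In contrast, $\Pi_2^p$-hardness excludes every polynomial-time encoding as a SAT instance or an integer program, unless $\mathrm{NP}=\Sigma_2^p$.

\subsection{Literature overview}

\paragraph{General area}
For fixed graphs $G,H$ and an input graph $F$, deciding $F\to(G,H)$ is in coNP. It is coNP-complete for many pairs $(G,H)$ \cite{Burr90,HHR,Has}. Computing the largest $G$-free subgraph of an input graph is likewise NP-hard for many fixed $G$ \cite{ASS,GLS}. In all of these results the hard instance is encoded in the host graph. Li and Liu \cite{LL} encode computations in the forbidden objects instead, and obtain undecidability results for Tur\'an densities of hypergraphs.

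\paragraph{Closely related work}
Burr \cite{Burr84} proved that determining $R(G,H)$ is NP-hard. Schaefer \cite{Sch} proved that deciding $F\to(G,H)$ is $\Pi_2^p$-complete when the host $F$ is part of the input. This leaves open the case $F=K_n$, which is the one that defines Ramsey numbers; see the open problems in the compendium of Schaefer and Umans \cite{SU}. To our knowledge, Burr's result has remained the best lower bound for this case.

Our method comes from Gr\"une and Wulf \cite{GW}, whose work is related to the thesis of Johannes \cite{Joh} and is extended in \cite{GJOW}. They observe that many NP-hardness reductions embed the ground set of one problem into that of another and preserve the set of solutions on the image. An adversary who removes ground elements then faces the same task in both problems, and so the reduction lifts to the second level. They apply this to interdiction and robust optimization. They do not consider Ramsey or Tur\'an problems.

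We also use Simonovits's stability method and his idea of describing a forbidden graph by what it excludes inside one class of a complete multipartite graph, its \emph{decomposition family} \cite{Sim68,Sim74}. A different way to replace a forbidden family by one graph, for generalized Tur\'an exponents, is due to Hou and Yang \cite{HY}.

\subsection{Our contribution}

We determine the complexity of Ramsey numbers by two different reductions.

\textbf{Ramsey numbers.}
Deciding $R(G,H)\le n$ is $\Pi_2^p$-complete, even if $G$ has bounded degree and $H$ is a star. The diagonal problem $R(G)\le n$ is $\Pi_2^p$-complete as well (Theorem~\ref{thm:main}).

\textbf{Tur\'an numbers.}
The same construction shows that deciding $\ex(n,G)\ge b$ is $\Sigma_2^p$-complete, even for $4$-chromatic graphs $G$ of bounded degree (Theorem~\ref{thm:main}).

\textbf{Ramsey numbers against a fixed graph.}
Deciding $R(G,K_{1,3})\le n$ is $\Pi_2^p$-complete (Theorem~\ref{thm:claw}). For every fixed $H$ with at most two edges the corresponding problem is in NP, so three edges are necessary unless the hierarchy collapses.

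\subsection{Technical Overview}

We start from an interdiction game, in which Alice blocks some literals and Bob has to satisfy a formula without them. Lifting a reduction in the manner of \cite{GW} requires a copy of the literals on which Alice can act. The graph $K_n$ offers no such copy. Its vertices are indistinguishable, and Alice may choose any coloring at all.

We represent each blockable literal by a cycle length. Suppose that Alice has to choose a disjoint union of cycles on $q$ vertices. She would like to use only cycles of a harmless length $M$, but $q$ is not divisible by $M$. The remainder forces her to use many special cycles, and each of them releases one literal to Bob. Alice may also cheat, for instance by repeating a special length. We make every cheat an additional solution for Bob, in the spirit of the cheat-detection gadget of \cite{GW}. The result is a family $\cL$ of forbidden unions of cycles, one for each solution of a formula (Section~\ref{sec:framework}).

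In Section~\ref{sec:ramsey} we compress this exponentially large family into one graph $G$. A solution-embedding reduction to $3$-coloring makes $G$ almost $3$-colorable, and the edges left inside a color class can form any member of $\cL$. If Alice has to avoid a red $G$ and a large blue star, her red graph must be the join of three $2$-regular $\cL$-free graphs. Since $G$ is much smaller than the star, the disjoint union of the two handles the diagonal case.

In Section~\ref{sec:claw} the blue claw directly forces Alice to choose cycles. Here Bob has to embed all of her cycles into the complement of $G$. We design this complement so that only a small set of vertices is difficult to cover, and covering them simulates a solution-embedding reduction to a packing problem.

\section{Preliminaries}

Graphs are finite and simple, and $v(G)$ and $e(G)$ are the numbers of vertices and edges. Copies of a graph need not be induced. A graph is \emph{$\cL$-free} if it contains no member of $\cL$. The \emph{Tur\'an number} $\ex(n,G)$ is the maximum number of edges of a $G$-free graph on $n$ vertices. We write $\sqcup$ for disjoint union, $C_\ell$ for the cycle of length $\ell$, and $[k]=\{1,\dots,k\}$. The \emph{join} of graphs is their disjoint union together with all edges between different graphs. The \emph{square} of a path also joins vertices at distance two.

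A language is in $\Sigma_2^p$ if membership of $w$ can be written as $\exists y\,\forall z:V(w,y,z)=1$, where $y,z$ have polynomial length and $V$ runs in polynomial time. The class $\Pi_2^p$ consists of the complements. Hardness refers to polynomial-time many-one reductions. We use the following known results.

\begin{theorem}[Gr\"une and Wulf \cite{GW}]\label{thm:gw}
The following problem \textsc{Interdiction-Sat} is $\Sigma_2^p$-complete. The input is a CNF formula $\theta$, a set $B$ of literals and an integer $t$ with $1\le t\le|B|$. The question is whether there is $B'\subseteq B$ with $|B'|\le t$ such that every satisfying assignment of $\theta$ makes some literal of $B'$ true.
\end{theorem}

In \cite{GW} this is called the combinatorial version of the problem.

\begin{theorem}[Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST}]\label{thm:crst}
For every $\Delta$ there is $c$ such that $R(G)\le c\,v(G)$ for all graphs $G$ of maximum degree at most $\Delta$.
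\end{theorem}

\begin{theorem}[F\"uredi \cite{Fur}]\label{thm:furedi}
Every $K_4$-free graph $Y$ on $n$ vertices has a $3$-partite subgraph with at least $2e(Y)-\ex(n,K_4)$ edges. Here $\ex(n,K_4)\le n^2/3$ by Tur\'an's theorem.
\end{theorem}

The last tool is a standard consequence of the regularity lemma.

\begin{lemma}\label{lem:reg}
For all $\Delta$ and $0<\gamma<1$ there is $c$ with the following property. If $G$ is $4$-colorable with maximum degree at most $\Delta$, then every $G$-free graph on $n\ge c\,v(G)$ vertices can be made $K_4$-free by deleting at most $\gamma n^2$ edges.
\end{lemma}
\begin{proof}
Let $\varepsilon>0$ be small in terms of $\gamma$ and $\Delta$. The regularity lemma splits the vertices into an exceptional set of size at most $\varepsilon n$ and $p$ clusters of equal size, where $1/\varepsilon\le p\le p_0(\varepsilon)$ and all but $\varepsilon p^2$ pairs of clusters are $\varepsilon$-regular. Delete the edges that meet the exceptional set, lie inside a cluster, or lie in a pair that is irregular or has density below $\gamma$. These are at most $(3\varepsilon+\gamma/2)n^2\le\gamma n^2$ edges. A remaining $K_4$ would yield four clusters that are pairwise $\varepsilon$-regular with density at least $\gamma$. By the embedding lemma \cite[Theorem 2.1]{KS}, such clusters contain every $4$-colorable graph of maximum degree at most $\Delta$ whose order is at most $\varepsilon$ times the cluster size. For large $c$ this includes $G$.
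\end{proof}

\section{Framework}\label{sec:framework}

This section introduces the intermediate problem from which both reductions start.

\subsection{Pattern systems}

\begin{definition}[Pattern system]
A \emph{pattern system} $\cP=(\varphi;T_1,\dots,T_k)$ consists of
\begin{itemize}
\item a CNF formula $\varphi$ with at most three literals per clause, among whose variables $u_1,\dots,u_k$ are distinguished;
\item graphs $T_1,\dots,T_k$, the \emph{patterns}, each of which is a cycle, a path with at least one edge, or a claw.
\end{itemize}
The \emph{solution set} $\sol(\varphi)$ consists of the sets $\{j\in[k]:u_j\text{ is true}\}$ over all satisfying assignments of $\varphi$. We require $\emptyset\notin\sol(\varphi)$. The \emph{forbidden family} of $\cP$ is
\[
\cL(\cP)=\{T_S:S\in\sol(\varphi)\},\qquad\text{where } T_S=\bigsqcup_{j\in S}T_j .
\]
\end{definition}

We specify solution sets by circuits. This is justified by the following form of the solution-embedding Cook--Levin theorem of \cite{GW}.

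\begin{observation}\label{obs:circuit}
Suppose that a Boolean circuit reads a set $S\subseteq[k]$ and a witness. In polynomial time one can compute a formula $\varphi$ with at most three literals per clause such that $\sol(\varphi)$ consists of the sets $S$ that are accepted with some witness.
\end{observation}
\begin{proof}
Introduce a variable for each input and each gate of fan-in at most two. Add clauses which express that each gate is evaluated correctly and that the output is true.
\end{proof}

\subsection{Encoding a blocker by cycle lengths}

\begin{lemma}\label{lem:cycles}
From an instance of \textsc{Interdiction-Sat} one can compute in polynomial time polynomially bounded integers $M\ge100$ and $\rho$, and a pattern system $\cP$ whose patterns are cycles with lengths in $(M,1.1M]$, such that the following holds.

Call a length \emph{admissible} if it equals $M$ or the length of a pattern. Call a graph admissible if it is a disjoint union of cycles of admissible lengths. For every $q\ge M^2$ with $q\equiv\rho\pmod M$, the instance is a Yes-instance if and only if there is an admissible $\cL(\cP)$-free graph on $q$ vertices.
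\end{lemma}
\begin{proof}
Let $(\theta,B,t)$ be the instance, with $B=\{b_1,\dots,b_m\}$, and let $s=m-t$. Call $I\subseteq[m]$ \emph{open} if some satisfying assignment of $\theta$ makes all $b_i$ with $i\notin I$ false. Supersets of open sets are open. Hence we have a Yes-instance if and only if some set of size $s$ is not open.
\begin{description}
\item[Definition of the instance.] Let
\[
J=m^2+m+1,\qquad a=mJ,\qquad M=10(m+1)(a+J),\qquad \rho=(s+1)a+J .
\]
For $j\in[J]$, a cycle of length $M+a+j$ is called \emph{special of type $j$}, and $a+j$ is its \emph{offset}. It is an \emph{item cycle} if $j\le m$ and a \emph{checksum cycle} otherwise. The patterns are indexed by $[J]\times\{1,2\}$, and both $(j,1)$ and $(j,2)$ are special cycles of type $j$. A nonempty set $S$ of indices is a solution if at least one of the following holds:
\begin{enumerate}
\item[(S1)] $S$ contains $(i,1)$ and $(i,2)$ for some $i\le m$;
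\item[(S2)] $S$ contains two indices of checksum cycles;
\item[(S3)] the set $\{i\le m:(i,1)\in S\}$ is open.
\end{enumerate}
A circuit can check this with an assignment of $\theta$ as the witness, so Observation~\ref{obs:circuit} provides $\varphi$.

\item[Correctness.] Note that every cycle in a $2$-regular graph is a component.

Suppose that $I$ has size $s$ and is not open. Take one item cycle of each type $i\in I$, and one cycle of type $J-\sum_{i\in I}i$. This type lies between $m+1$ and $J$, so it gives a checksum cycle. The offsets sum to $\rho$, so these cycles have $(s+1)M+\rho\le M^2$ vertices. Add cycles of length $M$ to obtain an admissible graph $X$ on $q$ vertices. If $X$ contains $T_S$, then $S$ satisfies neither (S1) nor (S2). The set in (S3) is a subset of $I$, so it is not open. Thus $S$ is not a solution, and $X$ is $\cL(\cP)$-free.

Now suppose that every set of size $s$ is open, and let $X$ be admissible on $q$ vertices. If $X$ has two item cycles of the same type, or two checksum cycles, then it contains a member of $\cL(\cP)$ by (S1) or (S2). Otherwise $X$ has at most $m+1$ special cycles. Their offsets sum to less than $M$, and the sum is congruent to $q$ modulo $M$. Since $0<\rho<M$, the sum equals $\rho$. Any $s$ or fewer offsets sum to at most $s(a+J)\le(s+1)a<\rho$. So there are at least $s+1$ special cycles, and at least $s$ of them are item cycles. The set $S$ of all $(j,1)$ such that $X$ has a cycle of type $j$ is therefore nonempty and satisfies (S3). Moreover, $X$ contains $T_S$.

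\item[Polynomial time.] All numbers are $O(m^4)$, and the circuit has polynomial size.\qedhere
\end{description}
\end{proof}

\section{Ramsey and Tur\'an Numbers}\label{sec:ramsey}

\begin{definition}
In the problem \textsc{Ramsey}, the input consists of graphs $G,H$ and an integer $n$ in unary. The question is whether $R(G,H)\le n$. \textsc{Diagonal Ramsey} is the restriction to $G=H$. In the problem \textsc{Tur\'an}, the input consists of a graph $G$, an integer $n$ in unary and an integer $b$. The question is whether $\ex(n,G)\ge b$.
\end{definition}

The main result of this section is that these problems are complete for the second level. We begin with containment.

\begin{lemma}\label{lem:contain}
\textsc{Ramsey} is in $\Pi_2^p$, and \textsc{Tur\'an} is in $\Sigma_2^p$.
\end{lemma}
\begin{proof}
Colorings of $K_n$, graphs on $n$ vertices, and maps from $V(G)$ or $V(H)$ to $[n]$ have polynomial size. Whether a given map is an embedding can be checked in polynomial time. The first problem asks whether every coloring admits an embedding. The second asks whether some graph with at least $b$ edges admits none.
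\end{proof}

\subsection{Embedding the Solutions into a Single Graph}

The next lemma is our first solution-embedding reduction. Its exclusion gadget is a forbidding path as in \cite{BC}. Blowing up vertices to make a coloring robust is a standard device for defective colorings, see \cite{CGJ}.

\begin{lemma}\label{lem:embed}
Let $\cP$ be a pattern system such that $\cL=\cL(\cP)$ contains the claw. In polynomial time one can compute a graph $G$ of maximum degree at most $35$ with the following properties.
\begin{enumerate}
\item[(G1)] In every partition of $V(G)$ into three classes, some class contains a member of $\cL$.
\item[(G2)] For every $L\in\cL$ there is a partition of $V(G)$ into three classes such that the edges inside classes form a copy of $L$, and this copy lies in the first class.
\end{enumerate}
\end{lemma}
\begin{proof}
We first build a graph $Q$ in which every vertex has a list of allowed colors from $\{1,2,3\}$. Let $x,y$ be vertices and let $\{\alpha,\beta,\omega\}=\{1,2,3\}$. To \emph{exclude $(\alpha,\beta)$ at $(x,y)$}, add a path $x,x',y',y$, where the new vertices $x'$ and $y'$ have lists $\{\alpha,\omega\}$ and $\{\beta,\omega\}$. A coloring of $x,y$ fails to extend only if both new vertices are forced to take $\omega$. This happens exactly if $x$ has color $\alpha$ and $y$ has color $\beta$.
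\begin{description}
\item[Definition of the instance.] The graph $Q$ has three kinds of gadgets.
\begin{itemize}
\item For each variable of $\varphi$, take a path with all lists equal to $\{1,2\}$. Its two proper colorings represent the two truth values. The path is long enough that each use below gets its own vertex, of either parity.
\item For each clause with literals $l_1,\dots,l_h$, take a vertex $x$ with list $[h]$. For each $i\in[h]$, choose $\beta\in\{1,2\}\setminus\{i\}$ and a vertex $y$ on the path of the variable of $l_i$ that has color $\beta$ exactly if $l_i$ is false. Exclude $(i,\beta)$ at $(x,y)$.
\item For each $j\in[k]$, $v\in V(T_j)$ and $i\in\{2,3\}$, take a \emph{control vertex} $w_{v,i}$ with list $\{1,i\}$. Choose a vertex $y$ on the path of $u_j$ that has color $2$ exactly if $u_j$ is true. Exclude $(1,2)$ at $(w_{v,i},y)$.
\end{itemize}
The graph $Q$ has maximum degree at most $3$. A list coloring of the variable paths and control vertices extends to $Q$ if and only if it represents a satisfying assignment and
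\begin{equation}\label{eq:control}
w_{v,i}\text{ has color } i\quad\text{whenever } v\in V(T_j)\text{ and } u_j\text{ is true}.
\end{equation}

Next, add the square of a path on $3v(Q)$ vertices. Up to renaming colors, its only proper $3$-coloring is $1,2,3,1,2,3,\dots$. Give each vertex of $Q$ its own block of three consecutive vertices, and join it to those whose color is not in its list. The resulting graph $Q'$ has maximum degree at most $5$. Up to renaming colors, its proper $3$-colorings correspond to the list colorings of $Q$.

Finally, replace each vertex of $Q'$ by a \emph{bunch} of seven independent vertices, and each edge by a complete bipartite graph. Add disjoint copies of $T_1,\dots,T_k$. Join each pattern vertex $v$ to the bunches of $w_{v,2}$ and $w_{v,3}$. This is $G$. A vertex in a control bunch has degree $15$, a vertex in another bunch has degree at most $35$, and a pattern vertex has degree at most $17$.

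\item[Correctness.] For (G1), we may assume that no class contains a claw. Each bunch has at least three vertices in some class. Color the corresponding vertex of $Q'$ with such a class. This coloring is proper, since otherwise a class would contain $K_{3,3}$. After renaming the classes we obtain a list coloring of $Q$, hence a satisfying assignment and its solution $S\in\sol(\varphi)$. Let $j\in S$ and $v\in V(T_j)$. By \eqref{eq:control}, the vertex $v$ has three neighbors in class $2$ and three in class $3$. It is not the center of a claw within a class, so it lies in class $1$. Thus class $1$ contains $T_S$.

For (G2), let $L=T_S$ and color the variable paths by a satisfying assignment with solution $S$. Put the patterns $T_j$ with $j\in S$ into class $1$. Color all other patterns properly with three colors. If a pattern vertex $v$ is in class $1$, give $w_{v,2},w_{v,3}$ the colors $2,3$. Otherwise give both the color $1$. This respects \eqref{eq:control}, so the coloring extends to $Q'$. Put each bunch into the class of its vertex. The only edges inside classes are those of $T_S$.

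\item[Polynomial time.] The size of $G$ is linear in the total size of $\varphi$ and the patterns.\qedhere
\end{description}
\end{proof}

By (G2) applied to the claw, $G$ has a vertex $z$ such that $G-z$ is $3$-colorable. By (G1), $G$ itself is not $3$-colorable. Hence $G$ has chromatic number $4$.

\subsection{The Structure of Dense $G$-free Graphs}

In this subsection, $\cL$ and $G$ are as in Lemma~\ref{lem:embed}. We follow the stability method. The point to check is that it applies to hosts whose order is only linear in $v(G)$. Let $\eta=10^{-4}$ and $\gamma=\eta^2/8$.

\begin{lemma}\label{lem:mindeg}
There is an absolute constant $c_1\in\mathbb{N}$ with the following property. If $X$ is $G$-free, has $n\ge c_1v(G)$ vertices and has minimum degree at least $(2/3-\gamma)n$, then $V(X)$ can be partitioned into three sets that induce $\cL$-free graphs.
\end{lemma}
\begin{proof}
Choose $c_1\ge1/\eta$ large enough for Lemma~\ref{lem:reg} with $\Delta=35$. Then $v(G)\le\eta n$, and $X$ has a $K_4$-free spanning subgraph with at least $n^2/3-2\gamma n^2$ edges. By Theorem~\ref{thm:furedi}, there is a partition $U_1,U_2,U_3$ of $V(X)$ with at least $n^2/3-4\gamma n^2$ edges between different parts. The number of vertex pairs in different parts is
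\begin{equation}\label{eq:cross}
\frac{n^2}{3}-\frac12\sum_{i=1}^3\Bigl(|U_i|-\frac n3\Bigr)^2 .
\end{equation}
Hence $|U_i|\ge n/3-\sqrt{8\gamma}\,n=(1/3-\eta)n$, and at most $4\gamma n^2$ of these pairs are non-edges. Let $W_i$ consist of the vertices of $U_i$ with at most $\eta n$ non-neighbors outside $U_i$. At most $8\gamma n/\eta=\eta n$ vertices are discarded, so $|W_i|\ge(1/3-2\eta)n$.

We claim that every vertex $x$ has at most $37\eta n$ neighbors in some $W_i$. Suppose not, and map $z$ to $x$. Embed $G-z$ one vertex at a time, placing its $i$-th color class in $N(x)\cap W_i$. In each step, the embedded neighbors in $G-z$ rule out at most $35\eta n$ candidates, and at most $\eta n$ candidates are occupied. So the embedding succeeds, a contradiction.

Put each vertex $x$ into one set $V_i$ such that $x$ has at most $37\eta n$ neighbors in $W_i$. A vertex of $W_i$ has at least $(1/3-3\eta)n$ neighbors in each other $W_j$, so $W_i\subseteq V_i$. Counting itself, a vertex $x\in V_i$ has at most $(1/3+\gamma)n$ non-neighbors, and at least $(1/3-39\eta)n$ of them lie in $W_i$. Therefore
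\begin{equation}\label{eq:miss}
\text{every } x\in V_i\text{ has at most } 40\eta n\text{ non-neighbors in } W_j\text{ for } j\ne i .
\end{equation}

Suppose that one of the sets, say $V_1$, contains some $L\in\cL$. Take the partition of $V(G)$ from (G2), and map its copy of $L$ onto the copy in $V_1$. Embed the other vertices one at a time, placing those of class $i$ in $W_i$. Each of them has at most $35$ neighbors, all in other classes. By \eqref{eq:miss}, at most $35\cdot40\eta n+\eta n=1401\eta n<|W_i|$ candidates are ruled out or occupied. So $X$ contains $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:structure}
There is an absolute constant $c_2$ with the following property. If $X$ is $G$-free, has $n\ge c_2v(G)$ vertices and has at least $n^2/3+n$ edges, then $X$ is the join of three $2$-regular $\cL$-free graphs on $n/3$ vertices each.
\end{lemma}
\begin{proof}
Define the \emph{surplus} of a graph $Y$ on $j$ vertices as $e(Y)-j^2/3-j$. Suppose that $Y$ satisfies the hypotheses of Lemma~\ref{lem:mindeg}. Since $\cL$ contains the claw, its three parts induce graphs of maximum degree at most $2$. So at most $j$ edges lie inside parts. By \eqref{eq:cross}, the surplus is at most $0$. Equality requires that the parts have equal size, are $2$-regular, and are completely joined to each other.

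Let $n_0=c_1v(G)$ and $c_2=c_1\sqrt{1+1/\gamma}$. Start with $X$, whose surplus is nonnegative. While the current graph has $j>n_0$ vertices and a vertex of degree less than $(2/3-\gamma)j$, delete such a vertex. The term $j^2/3+j$ drops by more than $2j/3$, so the surplus grows by more than $\gamma j$. If we reached $n_0$ vertices, the surplus would exceed $\gamma(n^2-n_0^2)/2\ge n_0^2/2$, which is impossible. Hence the process stops at a graph that satisfies the hypotheses of Lemma~\ref{lem:mindeg}. Its surplus is at most $0$. So no vertex was deleted, and $X$ is in the equality case.
\end{proof}

\subsection{Adapting the Reduction to the Diagonal Version}

\begin{lemma}\label{lem:union}
Let $G,H$ be graphs, let $D=G\sqcup H$, and let $n\ge\max\{R(H)+2v(G),\,R(G)+v(H)\}$. Then $K_n\to(D,D)$ if and only if $K_n\to(G,H)$.
\end{lemma}
\begin{proof}
A coloring with no red $G$ and no blue $H$ has no monochromatic $D$. Conversely, assume $K_n\to(G,H)$ and consider any coloring. Suppose first that it has both a red $G$ and a blue $G$. Outside these two copies there is a monochromatic $H$, which forms a monochromatic $D$ with one of them. Otherwise some color, say blue, contains no $G$. Applying the assumption with the colors exchanged gives a red $H$. Outside it there is a monochromatic $G$, which must be red.
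\end{proof}

\subsection{A Meta-Reduction for Pattern Systems}

\begin{theorem}\label{thm:meta}
There is an absolute constant $c_0$ with the following property. Let $\cP$ be a pattern system such that $\cL(\cP)$ contains the claw, and let $G$ be the graph from Lemma~\ref{lem:embed}. For every integer $q\ge c_0v(G)$, the following are equivalent:
\begin{enumerate}
\item[(i)] there is a $2$-regular $\cL(\cP)$-free graph on $q$ vertices;
\item[(ii)] $R(G,K_{1,q-2})>3q$;
\item[(iii)] $\ex(3q,G)\ge3q^2+3q$;
\item[(iv)] $R(G\sqcup K_{1,q-2})>3q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Color the join of three copies of this graph red, and color the other edges of $K_{3q}$ blue. By (G1) there is no red $G$. All blue degrees equal $q-3$. This proves (ii).

Assume (ii), and take a coloring of $K_{3q}$ with no red $G$ and no blue $K_{1,q-2}$. All red degrees are at least $(3q-1)-(q-3)=2q+2$. So there are at least $3q^2+3q$ red edges, which proves (iii).

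If $c_0\ge c_2$, then (iii) implies (i) by Lemma~\ref{lem:structure}.

Finally, let $H=K_{1,q-2}$. We have $R(H)\le2q$ by the pigeonhole principle. If $c_0$ is large enough, then $2v(G)\le q$, and $R(G)\le2q$ by Theorem~\ref{thm:crst}. So Lemma~\ref{lem:union} applies with $n=3q$ and shows that (ii) and (iv) are equivalent.
\end{proof}

\begin{theorem}\label{thm:main}
\textsc{Ramsey} is $\Pi_2^p$-complete, even if $G$ has maximum degree at most $35$ and $H$ is a star. \textsc{Diagonal Ramsey} is $\Pi_2^p$-complete. \textsc{Tur\'an} is $\Sigma_2^p$-complete, even if $G$ is $4$-chromatic and has maximum degree at most $35$.
\end{theorem}
\begin{proof}
Containment is Lemma~\ref{lem:contain}. Given an instance of \textsc{Interdiction-Sat}, compute $M$, $\rho$ and $\cP$ by Lemma~\ref{lem:cycles}. Add the following \emph{cheat patterns}: the claw, the path on $2M$ vertices, and every $C_\ell$ with $3\le\ell<2M$ whose length is not admissible. A $2$-regular graph is admissible if and only if it contains no cheat pattern. Use Observation~\ref{obs:circuit} to build a pattern system $\cP'$ whose solutions are those of $\cP$ together with one singleton for each cheat pattern. The $2$-regular $\cL(\cP')$-free graphs are exactly the admissible $\cL(\cP)$-free graphs.

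Compute $G$ from $\cP'$ by Lemma~\ref{lem:embed}. Let $q$ be the least integer with $q\equiv\rho\pmod M$ and $q\ge\max\{M^2,c_0v(G)\}$. Since $c_0$ is an absolute constant, $q$ is polynomially bounded. By Lemma~\ref{lem:cycles}, we have a Yes-instance if and only if statement (i) of Theorem~\ref{thm:meta} holds for $\cP'$. Hence (ii), (iii) and (iv) are $\Sigma_2^p$-hard to decide by Theorem~\ref{thm:gw}. The two Ramsey problems ask for the negations of (ii) and (iv).
\end{proof}

\section{Ramsey Numbers against the Claw}\label{sec:claw}

In Theorem~\ref{thm:main} the star grows with the input. We now show that the problem stays hard for a fixed $H$. The reduction does not use the regularity lemma.

Let $F$ be a graph on $n$ vertices and let $\overline F$ be its complement. A coloring of $K_n$ with blue graph $X$ has a red $\overline F$ if and only if $F$ contains $X$. Therefore
\begin{equation}\label{eq:univ}
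R(\overline F,K_{1,3})\le n\iff F\text{ contains every $n$-vertex graph of maximum degree at most } 2 .
\end{equation}
In this section we write $C_1=K_1$ and $C_2=K_2$. After closing paths into cycles, it suffices in \eqref{eq:univ} to consider disjoint unions of graphs $C_\ell$ with $\ell\ge1$.

We use a well-known property of squares of paths, see for example \cite{FK}. The square of a path $v_1,\dots,v_h$ with $h\ge2$ has a Hamiltonian path from $v_1$ to $v_2$: go up through the odd indices and come back through the even ones. In particular it contains $C_h$. By using consecutive intervals, we see that it contains every disjoint union of graphs $C_\ell$ with $h$ vertices in total.

\subsection{Embedding the Solutions into a Packing Problem}

Our second solution-embedding reduction adapts the classical reduction to three-dimensional matching \cite{GJ}. A \emph{packing} is a set of pairwise disjoint triples.

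\begin{lemma}\label{lem:triples}
Given a formula $\varphi$ with distinguished variables $u_1,\dots,u_k$, one can compute in polynomial time a system of triples, a set $Z$ of at least two \emph{mandatory} elements, an element $z_0\in Z$, and distinct triples $\tau_1,\dots,\tau_k$ with the following properties.
\begin{enumerate}
\item[(T1)] Every triple meets $Z$, and no two triples share two elements. If each two of three elements lie in a common triple, then the three elements form a triple.
\item[(T2)] The sets $\{j:\tau_j\text{ is used}\}$, over all packings that cover $Z$, are exactly the members of $\sol(\varphi)$.
\item[(T3)] Some packing covers $Z\setminus\{z_0\}$, avoids $z_0$, and uses none of $\tau_1,\dots,\tau_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add a new variable $u_0$ to every clause, and then add the unit clause $\overline u_0$. Let $d\ge2$ be at least the number of literal occurrences in the new formula. For each variable, take mandatory elements $e_i$, further elements $f_i$ called \emph{tips}, and the triples $\{e_i,e_{i+1},f_i\}$ for $i\in\mathbb{Z}/2d\mathbb{Z}$. Let $\tau_j$ be one of the even triples of $u_j$.

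For each clause, take a mandatory element $z$. For each of its literals, add a triple $\{z,f,g\}$. Here $g$ is a new element, and $f$ is a tip of the variable that is odd for a positive literal and even for a negative one. No tip is used for two literal occurrences. Let $z_0$ be the mandatory element of the clause $\overline u_0$.

The first two assertions of (T1) are immediate. For the third, consider the graph that joins elements lying in a common triple. A triangle through an element $g$ is a triple, since $g$ has only two neighbors. No other triangle contains a clause element, since tips are pairwise non-adjacent. Any other triangle through a tip $f_i$ is $\{e_i,e_{i+1},f_i\}$. The elements $e_i$ form cycles of length at least four, so there are no further triangles.

A packing that covers the elements $e_i$ of a variable uses either exactly its even triples, which we read as true, or exactly its odd triples, which we read as false. A clause element can then be covered if and only if one of its literals is true, and different clauses do not interfere. The unit clause forces $u_0$ to be false. This proves (T2). For (T3), set $u_0$ to true and all other variables to false.
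\end{proof}

\subsection{The Reduction}

\begin{theorem}\label{thm:claw}
Given a graph $G$ and an integer $n$, it is $\Pi_2^p$-complete to decide whether $R(G,K_{1,3})\le n$. This holds whether $n$ is written in unary or in binary, and even if $n=v(G)$.
\end{theorem}
\begin{proof}
A graph of maximum degree at most $2$ is $3$-colorable, so $R(G,K_{1,3})\le3v(G)$. Thus containment follows from Lemma~\ref{lem:contain} for either encoding.

For hardness, take an instance of \textsc{Interdiction-Sat}. Compute $M$, $\rho$ and $\cP=(\varphi;T_1,\dots,T_k)$ by Lemma~\ref{lem:cycles}, and apply Lemma~\ref{lem:triples} to $\varphi$. We construct a graph $F$ that satisfies the right-hand side of \eqref{eq:univ} if and only if we have a No-instance. The output is $G=\overline F$ and $n=v(F)$.
\begin{description}
\item[Definition of the instance.] The graph $F$ consists of a handle, a core and a spine.

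The \emph{handle} $P$ is a path through all elements of $Z$, with both ends in $Z$. Consecutive elements of $Z$ are at distance $2M$ on $P$, and all other vertices of $P$ are new. Let $\Lambda=v(P)+5M$.

The \emph{core} $Q$ contains all elements of the triple system. For each triple $\tau_j$, add one cycle of length $v(T_j)$ through its three elements. For each other triple, add one such cycle of every admissible length. All other vertices of these cycles are new. The three elements cut a cycle of length $\ell$ into three \emph{arcs}, each of length $\lfloor\ell/3\rfloor$ or $\lceil\ell/3\rceil$. Moreover, for each $z\in Z$ and each non-admissible $\ell$ with $1\le\ell<\Lambda$, add a \emph{petal}: a copy of $C_\ell$ that consists of $z$ and new vertices.

Let $O=\{o_1,o_2,\dots\}$ be the set of vertices of $Q\cup P$ outside $Z$. Let $n$ be the least integer with $n\equiv\rho\pmod M$ and
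\[
n\ge\max\bigl\{M^2,\ (|Z|+k)\Lambda^2,\ v(Q\cup P)+10M(|O|+1)\bigr\}.
\]
The \emph{spine} is the square of a path $p_1,p_2,\dots$ on $n-v(Q\cup P)$ new vertices. Join one end of $P$ to $p_1$ and the other end to $p_{5M}$. Join each $o_i$ to the four vertices $p_{10Mi-1},\dots,p_{10Mi+2}$. This completes $F$.

Each $o_i$ can be inserted between $p_{10Mi}$ and $p_{10Mi+1}$. Hence:
\begin{enumerate}
\item[$(*)$] For every $O'\subseteq O$, the subgraph of $F$ induced by the spine and $O'$ contains the square of a Hamiltonian path that starts with $p_1,\dots,p_{5M}$.
\end{enumerate}

\item[Correctness for No-instances.] Let $X$ be a disjoint union of graphs $C_\ell$ with $n$ vertices in total. We show that $F$ contains $X$.

Suppose first that $X$ has a component $C_\ell$ with $\ell\ge\Lambda$. Let $v_1,v_2,\dots$ be the path given by $(*)$ for $O'=O\setminus V(P)$. It contains all vertices outside $P$. Let $h=\ell-v(P)\ge5M$. Walk from $v_1$ to $v_{5M-1}$. Then follow a Hamiltonian path from $v_{5M-1}$ to $v_{5M}$ in the square of $v_{5M-1},\dots,v_h$, and return to $v_1$ through $P$. This is a cycle of length $\ell$. The other components fit into the square of $v_{h+1},v_{h+2},\dots$.

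Now suppose that all components have fewer than $\Lambda$ vertices. Then some length $\ell^*$ occurs at least $n/\Lambda^2\ge|Z|+k$ times. It suffices to embed some components of $X$ disjointly into $Q$ so that they cover $Z$, because the others then fit by $(*)$. A packing has at most $|Z|$ triples by (T1). There are three cases.
\begin{itemize}
\item The length $\ell^*$ is not admissible. Cover each $z\in Z$ by its petal of length $\ell^*$.
\item The length $\ell^*$ is admissible, but some component has a non-admissible length. Map this component to a petal at $z_0$. Realize the packing of (T3) by cycles of length $\ell^*$.
\item The graph $X$ is admissible. By Lemma~\ref{lem:cycles}, it contains $T_S$ for some $S\in\sol(\varphi)$. Take a packing from (T2) for $S$. Realize the triples $\tau_j$ with $j\in S$ by the at most $k$ cycles of $T_S$. Realize its other triples by further cycles of length $\ell^*$.
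\end{itemize}

\item[Correctness for Yes-instances.] We first show that every cycle $Y$ of admissible length in $F$ that meets $Z$ consists of three arcs belonging to one triple. Recall that admissible lengths lie in $[M,1.1M]$.

Suppose that $Y$ meets the spine, and take a maximal subpath of $Y$ in the spine. Let $x,x'$ be the vertices of $Y$ just before and after it. If $x=x'$, this is the only vertex of $Y$ outside the spine, so it lies in $Z$. But a vertex of $Z$ has at most one neighbor in the spine. If $x\ne x'$, the indices of the ends of the subpath differ by at least $4M$. Then the subpath has length at least $2M$, which is too long. So $Y$ lies in $Q\cup P$.

If $Y$ used an edge of $P$, it would contain a whole segment of $P$ of length $2M$. So $Y$ lies in $Q$. The only cycle through an edge of a petal is that petal, whose length is not admissible. Hence $Y$ is a union of arcs. Two arcs have total length at most $2.2M/3+2<M$, and four arcs have total length at least $4M/3-4>1.1M$. So $Y$ consists of three arcs. By (T1), their ends form a triple, and all three arcs belong to this triple.

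By Lemma~\ref{lem:cycles}, there is an admissible $\cL(\cP)$-free graph $X$ on $n$ vertices. Suppose that $F$ contains $X$. This copy is spanning, so its cycles that meet $Z$ yield a packing that covers $Z$. By (T2), the set $S=\{j:\tau_j\text{ is used}\}$ is a solution. The triple $\tau_j$ has only three arcs, so the cycle of $X$ on it is a copy of $T_j$. Thus $X$ contains $T_S$, a contradiction.

\item[Polynomial time.] The number $\Lambda$ depends only on $|Z|$ and $M$, and is polynomially bounded. Hence so are $v(Q)$ and $n$.\qedhere
\end{description}
\end{proof}

\subsection{Three Edges are Necessary}

\begin{observation}
For every fixed graph $H$ with at most two edges, deciding $R(G,H)\le n$ with $n$ in unary is in NP.
\end{observation}
\begin{proof}
The problem is trivial if $H$ has no edge or $n<v(H)$. Otherwise, isolated vertices of $H$ do not matter, and it suffices to consider colorings whose blue graph is edge-maximal $H$-free. If $H$ is a single edge, the blue graph is empty. If $H$ is a path with two edges, it is a maximum matching. If $H$ consists of two disjoint edges, it is a spanning star or a triangle with isolated vertices. So there are at most two colorings up to isomorphism. A red copy of $G$ in each of them is a certificate.
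\end{proof}

\section{Conclusion}

Ramsey numbers and Tur\'an numbers of graphs are complete for the second level of the polynomial hierarchy. The complete host graph does not make these problems easier, because the forbidden graphs can force a coloring to supply the structure that a solution-embedding reduction needs.

Several questions remain. Our diagonal instances are disconnected, and we do not know whether the diagonal problem is $\Pi_2^p$-hard for connected graphs. A classification for all fixed $H$ is also missing. The triangle and the path with three edges are natural next cases. If $n$ is written in binary, all our lower bounds remain valid, but for general $G$ and $H$ the upper bound of Lemma~\ref{lem:contain} no longer applies. Finally, our results say nothing about the Ramsey numbers of cliques. These instances form a sparse language, which cannot be NP-hard unless $\mathrm{P}=\mathrm{NP}$ \cite{Mah}, so their difficulty needs a different explanation.

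\end{document}
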